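\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}

\title[Scherk-type solutions of the Jang equation]{Existence and uniqueness of Scherk-type solutions of the Jang equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an asymptotically flat initial data set of dimension $3\le n\le 7$ and the region that lies outside both its future and its past trapped region.

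We show that this region always supports a Scherk-type solution of the Jang equation. M. Eichmair and J. Metzger obtained such a solution when the two horizons are disjoint or meet transversely.

We prove their conjecture that the solution is unique in these two cases. The horizons need not be strictly stable.

The uniqueness theorem holds in every dimension for prescribed mean curvature equations whose right-hand side depends on the base point and on the horizontal part of the unit normal. These equations are in general not variational, so the flux argument of the Jenkins--Serrin theory does not apply to them.
\end{abstract}

\maketitle

\section{Introduction and Notation}\label{sec:intro}

This paper is about solutions of the Jang equation with infinite boundary values. R. Schoen and S.-T. Yau \cite{SY} found that solutions can blow up along marginally trapped surfaces, and J. Metzger \cite{Met} showed how to prescribe blow up along an outermost one. M. Eichmair and J. Metzger \cite[Proposition 3.1 and Theorem 3.3]{EM} then proved an exterior version of the Jenkins--Serrin theorem. If the outermost future and past horizons are disjoint or transverse, there is a solution outside both that tends to $-\infty$ along the former and to $+\infty$ along the latter. In \cite[Section 4]{EM} they put forward the conjecture that this solution is unique. We remove the hypothesis from their existence theorem (Theorem \ref{thm:existence}) and prove the conjecture (Theorem \ref{thm:conjecture}).

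\medskip
In Section \ref{sec:existence} we construct Scherk-type solutions for every relative position of the two horizons. Where the horizons overlap, the sign of the boundary values can be prescribed on arbitrary disjoint open sets. Each horizon is treated by itself, and the two resulting solutions are combined by the Perron method. The set where the horizons meet plays no part in the argument.

\medskip
In Sections \ref{sec:ends} and \ref{sec:uniqueness} we prove uniqueness. This was known when $k\equiv0$ \cite[Section 5]{EM} and among spherically symmetric solutions \cite[Theorem 4.1]{BKS}. For general $k$, a pointwise maximal solution is constructed in \cite[Theorem 4.1]{EM} in a setting without corners. Rates of blow up at closed horizons are studied in \cite{Met,HK,Yu}. The result of W. Yu \cite{Yu} implies that two solutions differ by a bounded function near a closed strictly stable horizon. A conditional uniqueness statement for the generalized Jang equation appears in \cite[Theorem 5.15]{Pre}. Our proof allows corners and degenerate horizons. It applies to a class of equations that includes the Jang equation and the constant mean curvature equation, in all dimensions (Theorem \ref{thm:uniqueness}).

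\medskip
Some hypothesis is needed for uniqueness; see Remark \ref{rem:nonunique}. We do not decide whether uniqueness persists when the horizons meet tangentially along an irregular set of measure zero.

\medskip
The appendices contain the facts about the regularized Jang equation that we quote, two local barriers, and the regularity of Scherk-type graphs at corners.

\medskip
We now fix notation. All data are smooth. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq2$ and let $F:TM\to\R$ be smooth. We write
\[
X_u=\frac{Du}{\sqrt{1+|Du|^2}},\qquad \J(u)=\div X_u-F(x,X_u).
\]
A \emph{solution} is a solution of $\J(u)=0$. Given a symmetric $(0,2)$-tensor $k$, the choice $F(x,p)=k(p,p)-\tr k$ gives the Jang equation $H(u)+\tr(k)(u)=0$. Replacing $u$ by $-u$ and $F(x,p)$ by $-F(x,-p)$ changes the sign of $\J$. For the Jang equation this replaces $k$ by $-k$. We call this operation \emph{reflection}.

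The mean curvature $H$ of a hypersurface $\Sigma$ is the tangential divergence of its unit normal $\nu$. On the boundary of an open set, $\nu$ points into the set. We let $\theta^\pm=H\pm\tr_\Sigma k$.

As in \cite{EM}, $(M,g,k)$ is \emph{asymptotically flat} if $M$ has finitely many ends, each with coordinates in the complement of a ball of $\R^n$ in which
\[
|g_{ij}-\delta_{ij}|+|x||\partial g_{ij}|+|x||k_{ij}|=O(|x|^{-q})\quad\text{for some } q>\tfrac{n-2}{2}.
\]
If $n=3$ we also require $\tr k=O(|x|^{-\beta})$ for some $\beta>2$. Fix an end. An \emph{exterior region} is the interior of a smooth closed domain with compact, possibly empty, boundary that differs from this end by a bounded set. Let $3\le n\le7$. By \cite{AM,E10}, there are exterior regions $M_-$ and $M_+$ such that
\begin{equation}\label{eq:outermost}
\begin{gathered}
\theta^\pm=0 \text{ on }\partial M_\mp,\text{ and}\\
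M_\mp\subset U\text{ for every exterior region $U$ with }\theta^\pm\le0\text{ on }\partial U .
\end{gathered}
\end{equation}
The hypersurfaces $\partial M_-$ and $\partial M_+$ are the future and the past \emph{horizon}.

We will often view a steep graph from the side. Let $\Sigma\subset M$ be a hypersurface with
\begin{equation}\label{eq:face}
-H=F(x,-\nu).
\end{equation}
For the Jang equation this says that $\theta^-=0$. Use the coordinates $(y,s)\mapsto\exp_y(s\nu)$ near $\Sigma$ and let $t$ be the vertical coordinate of $M\times\R$. Suppose that the graph of $u$ has the form $s=w(y,t)$ with $w_t<0$. Its downward unit normal is the normalized gradient of $w-s$. Taking the divergence shows that $\J(u)$ is a positive multiple of
\begin{equation}\label{eq:sideways}
\PP(w)=w_{tt}+a^{ij}\nabla^2_{ij}w+c^i\nabla_i(w_t^2)+b .
\end{equation}
Here $\nabla$ is the connection of $\Sigma$, and $a^{ij},c^i,b$ are smooth functions of $(y,w,\nabla w,w_t^2)$. Where $w$, $\nabla w$ and $w_t$ vanish, $a^{ij}=g_\Sigma^{ij}$ and, by \eqref{eq:face}, $b=0$.

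\section{Scherk-type solutions without transversality}\label{sec:existence}

We begin by separating the two boundary conditions. A \emph{face} of an open set $\Omega$ is a relatively open subset of $\partial\Omega$ near each point of which $\Omega$ is one side of a smooth hypersurface. Limits on a face are taken from within $\Omega$ at each of its points.

\begin{proposition}\label{prop:perron}
Let $n\ge2$ and let $F$ be arbitrary. Let $A_+$ and $A_-$ be disjoint faces of an open set $\Omega\subset M$ with $\mp H=F(x,\mp\nu)$ on $A_\pm$. Suppose that $v_-\le v_+$ are solutions on $\Omega$ such that $v_-\to-\infty$ on $A_-$ and $v_+\to\infty$ on $A_+$. Then there is a solution $u$ with $v_-\le u\le v_+$ and $u\to\pm\infty$ on $A_\pm$.
\begin{proof}
Let $\mathcal S$ be the set of continuous Perron subsolutions $\underline u\le v_+$ on $\Omega$ that tend to $-\infty$ on $A_-$. It contains $v_-$, and it is closed under taking maxima and under lifting on small balls. Hence $u=\sup\mathcal S$ is a smooth solution between $v_-$ and $v_+$; see Appendix \ref{sec:regularized}. To find its boundary values we use the barriers $\zeta$ on $N$ and $\zeta_\epsilon$ on $N_\epsilon$ from Lemma \ref{lem:barriers}.

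Let $x_0\in A_+$. Choose $C$ so that $\zeta-C<v_-$ on the top of $N$. Since $v_+\to\infty$ on the bottom of $N$ and $\zeta\to-\infty$ on its side, the maximum principle gives $\zeta-C\le v_+$ in $N$. The function $\underline u_1$ that equals $\max\{v_-,\zeta-C\}$ in $N$ and $v_-$ elsewhere therefore lies in $\mathcal S$. It is bounded below near $x_0$. Choose $N_0$ and $C'$ so that $\underline u_1>-C'$ on $\bar N_0\cap\Omega$. Again $\zeta_\epsilon-C'\le v_+$ in $N_\epsilon$. Replacing $\underline u_1$ by $\max\{\underline u_1,\zeta_\epsilon-C'\}$ in $N_\epsilon$ gives an element of $\mathcal S$. Letting $\epsilon\searrow0$ we obtain $u\ge\zeta_0-C'$ in $N_0$. Thus $u\to\infty$ at $x_0$.

Let $x_0\in A_-$ and take the barriers for the reflected equation, so that $-\zeta$ and $-\zeta_\epsilon$ are strict supersolutions. Choose $C$ with $v_+\le C-\zeta$ on the top of $N$. Every $\underline u\in\mathcal S$ tends to $-\infty$ on the bottom of $N$, so $\underline u\le C-\zeta$ in $N$. Hence the elements of $\mathcal S$ have a common upper bound $C'$ near $x_0$. If $N_0$ is small enough, the maximum principle gives $\underline u\le C'-\zeta_\epsilon$ in $N_\epsilon$ for all $\underline u\in\mathcal S$. It follows that $u\le C'-\zeta_0$ in $N_0$, so $u\to-\infty$ at $x_0$.
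\end{proof}
\end{proposition}

Let $(M,g,k)$ be asymptotically flat and $3\le n\le7$. Let $S_\pm$ be the set of points of $\partial M_\pm$ near which $M_-\cap M_+$ coincides with $M_\pm$. It contains $M_\mp\cap\partial M_\pm$.

\begin{theorem}\label{thm:existence}
Let $(M,g,k)$ be a complete asymptotically flat initial data set of dimension $3\le n\le7$. The Jang equation has a smooth solution $u:M_-\cap M_+\to\R$ such that $u\to0$ at infinity and $u\to\pm\infty$ on $M_\mp\cap\partial M_\pm$.

More generally, given any disjoint relatively open sets $A_\pm\subset S_\pm$, there is a solution with $u\to0$ at infinity and $u\to\pm\infty$ on $A_\pm$.
\begin{proof}
Let $\Omega=M_-\cap M_+$. We construct solutions $v_\pm$ as in Proposition \ref{prop:perron} that tend to zero at infinity. The idea of forcing blow up by changing the equation behind a horizon comes from \cite{AM,Met}.

We cut off all ends other than the chosen one, cap them with balls, and extend $g$ and $k$. This takes place away from $\bar M_-\cup\bar M_+$. We will apply \eqref{eq:outermost} only to regions $U\subset M_\mp$, and for these it remains valid. The sets $T_\pm=M\setminus\bar M_\pm$ are now bounded. The functions $d_\pm=\dist(\cdot,M_\pm)$ are Lipschitz and have compact support.

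\step{Step 1: A barrier in the trapped region}
Let $\bar u$ be a smooth function on $T_-$ that equals $-\log d_-$ near $\partial T_-$. There $X_{\bar u}=p(d_-)\nu$, where $\nu=-Dd_-$ and $p(d)=(1+d^2)^{-1/2}$. Hence
\[
\J(\bar u)=p\div\nu-p'-F(x,p\nu)=\div\nu-F(x,\nu)+O(d_-)=O(d_-),
\]
because $\theta^+=0$ on $\partial M_-$. It follows that $\J(\bar u)\le(K-1)d_-$ on all of $T_-$ for some $K\ge1$. We take $K$ so large that the reflected statement holds on $T_+$.

\step{Step 2: Two regularized equations}
For $\tau\in(0,1)$, Proposition \ref{prop:limits} provides functions $u_\tau^\pm$ on $M$ that tend to zero at infinity and satisfy
\[
\J(u^-_\tau)=\tau u^-_\tau+Kd_-,\qquad \J(u^+_\tau)=\tau u^+_\tau-Kd_+ .
\]
By the maximum principle, $u_\tau^-\le u_\tau^+$.

If $T_-\neq\emptyset$, then $u_\tau^--\bar u$ attains its maximum over $T_-$. At a maximum point $\J(u_\tau^-)\le\J(\bar u)$, so $\tau u_\tau^-\le-d_-$ there. Since $\bar u\ge-\log d_--C$, we get
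\[
\max_{T_-}\,(u_\tau^--\bar u)\le\sup_{d>0}\,(\log d-d/\tau)+C\le\log\tau+C .
\]
Thus $u^-_\tau\to-\infty$ in $T_-$ as $\tau\searrow0$. By reflection, $u_\tau^+\to\infty$ in $T_+$.

\step{Step 3: The limits}
Choose $\tau_j\searrow0$ so that the conclusion of Proposition \ref{prop:limits} holds for both families. Denote the limits by $v_-$ and $v_+$. Let $P_-$ be the open set where $u^-_{\tau_j}$ diverges to $-\infty$. By Step 2, $T_-\subset P_-$. Hence $d_-=0$ on $\partial P_-$, and $M\setminus\bar P_-$ is an exterior region contained in $M_-$ whose boundary has $\theta^+=0$. This boundary is smooth by elliptic regularity. By \eqref{eq:outermost}, $P_-=T_-$. In the same way, the open set where $u^+_{\tau_j}$ diverges to $\infty$ is $T_+$.

Since $u^-_\tau\le u^+_\tau$, neither sequence diverges in $\Omega$. So $v_-\le v_+$ are solutions of the Jang equation on $\Omega$ that tend to zero at infinity. By Proposition \ref{prop:limits}(b), $v_\pm\to\pm\infty$ on approach to $\partial M_\pm$. Proposition \ref{prop:perron} completes the proof.
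\end{proof}
\end{theorem}

\begin{remark}\label{rem:nonunique}
Suppose that the horizons share an open piece with the same normal, that is, $S_+\cap S_-\ne\emptyset$. We may add this set to either of the sets $M_\mp\cap\partial M_\pm$. This gives two different solutions with the properties in the first part of Theorem \ref{thm:existence}.
\end{remark}

\section{The cylindrical ends of a solution}\label{sec:ends}

Let $\Sigma$ be a compact connected hypersurface with smooth, possibly empty, boundary that satisfies \eqref{eq:face}. We study solutions that are asymptotic to $\Sigma\times\R$. If $\Sigma$ is not strictly stable, the convergence need not be exponential. The following estimate does not depend on the rate.

\begin{proposition}\label{prop:ends}
Let $w$ be a smooth solution of $\PP(w)=0$ on $\Sigma\times[t_0,\infty)$ that vanishes on $\partial\Sigma\times[t_0,\infty)$ and tends to zero with all derivatives as $t\to\infty$. Assume that $\xi=-w_t$ is positive for $y\notin\partial\Sigma$. Then there is a smooth positive function $\alpha(t)$ with $\alpha(t)\to0$ as $t\to\infty$ and
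\[
\int^\infty\Big(\sup_{\Sigma\setminus\partial\Sigma}\Big|\frac{\xi_t}{\xi}-\frac{\alpha'}{\alpha}\Big|+\|\xi(\cdot,t)\|_{C^1(\Sigma)}\Big)dt<\infty .
\]
\begin{proof}
Throughout, $t$ is large. Differentiating \eqref{eq:sideways} in $t$ gives
\begin{equation}\label{eq:xi}
\xi_{tt}+L_t\xi+(\tilde b+\tilde c^i\nabla_i)(\xi\xi_t)=0 .
\end{equation}
Here $L_t$ is a linear elliptic operator on $\Sigma$. Its coefficients, like $\tilde b$ and $\tilde c^i$, are smooth functions of $y$, $w$ and the derivatives of $w$. As $t\to\infty$, $L_t$ converges smoothly to an operator $L$ with principal part $\Delta_\Sigma$. We may regard \eqref{eq:xi} as a linear equation for $\xi$ whose coefficients converge smoothly to those of $\partial_t^2+L$.

Let $\varphi$ and $\varphi^*$ be the positive principal Dirichlet eigenfunctions of $L$ and its adjoint, with $L\varphi=-\lambda\varphi$ and $\int_\Sigma\varphi\varphi^*=1$. Put
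\[
\alpha(t)=\int_\Sigma\xi\varphi^*,\qquad\rho=\frac\xi\alpha,\qquad\sigma=\rho_t .
\]
Then $\alpha\to0$. Moreover $\alpha$ is integrable, since it is the derivative of $-\int_\Sigma w\varphi^*$.

The Harnack inequality and its version up to the boundary \cite{BCN} bound a positive solution that vanishes on $\partial\Sigma\times\R$ by its value at an interior point. With the Schauder estimates and the Hopf lemma, this gives
\begin{equation}\label{eq:harnack}
\|\xi\|_{C^l(\Sigma\times[t-1,t+1])}\le C_l\,\alpha(t),\qquad \xi\ge c\,\alpha(t)\varphi\ \text{ on }\Sigma\times[t-1,t+1].
\end{equation}
In particular, all derivatives of $\rho$ and of $\alpha'/\alpha$ are bounded. We have $\xi_t/\xi-\alpha'/\alpha=\sigma/\rho$, and $|\sigma/\rho|\le C\|\sigma(\cdot,t)\|_{C^1(\Sigma)}$ because $\sigma$ vanishes on $\partial\Sigma$. It is therefore enough to prove that
\begin{equation}\label{eq:sum}
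\sum_j n_j<\infty,\quad\text{where }n_j=\|\sigma\|_{C^1(\Sigma\times[j,j+1])}.
\end{equation}

\step{Step 1: Convergence of $\rho$}
We use an extreme point argument that is standard for operators with a group of symmetries; cf.\ \cite{LP}. Let $\mathcal K$ be the set of non-negative solutions $\eta$ of $\eta_{tt}+L\eta=0$ on $\Sigma\times\R$ that vanish on $\partial\Sigma\times\R$ and have $\int_\Sigma\eta(\cdot,0)\varphi^*=1$. The estimates \eqref{eq:harnack} hold for these functions. So $\mathcal K$ is convex and compact in $C^\infty_{loc}$, and $\eta(y,t+h)\le C_h\eta(y,t)$ for each $h$.

If $\eta$ is an extreme point, this inequality forces every translate of $\eta$ to be a multiple of $\eta$. Thus $\eta=e^{\mu t}\psi(y)$. The factor $\psi$ is a positive Dirichlet eigenfunction of $L$, so $\psi=\varphi$. By the Krein--Milman theorem, every element of $\mathcal K$ is the product of $\varphi$ and a function of $t$. All subsequential limits of $\xi(y,t+T)/\alpha(T)$ as $T\to\infty$ lie in $\mathcal K$. Hence $\rho\to\varphi$ smoothly.

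\step{Step 2: The equation for $\sigma$}
Let $\kappa=\alpha'/\alpha$ and $\gamma=\alpha''/\alpha$. Dividing \eqref{eq:xi} by $\alpha$ gives
\[
\rho_{tt}+2\kappa\rho_t+(L_t+\gamma)\rho=O(\alpha).
\]
By \eqref{eq:harnack}, the derivatives of the right-hand side are $O(\alpha)$ too, and so are the coefficients of $\partial_tL_t$. Integrating against $\varphi^*$ shows that $\gamma\to\lambda$. Differentiating in $t$ gives
\begin{equation}\label{eq:sigma}
\sigma_{tt}+2(\kappa\sigma)_t+(L_t+\gamma)\sigma+\gamma'\rho=O(\alpha).
\end{equation}
Note that $\int_\Sigma\rho\varphi^*=1$, $\int_\Sigma\sigma\varphi^*=0$ and $\int_\Sigma\varphi^*L\sigma=0$. We integrate \eqref{eq:sigma} against $\varphi^*$ and move the derivatives onto $\varphi^*$ to obtain
\begin{equation}\label{eq:gamma}
\gamma'=-\int_\Sigma\varphi^*(L_t-L)\sigma+O(\alpha)=o(1)\|\sigma\|_{L^2(\Sigma)}+O(\alpha).
\end{equation}

\step{Step 3: An integral estimate}
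By the Hopf lemma, $m=\varphi^*/\varphi$ is smooth and positive up to $\partial\Sigma$. For smooth $z$ we have
\[
z(L+\lambda)(z\varphi)=\tfrac12(L+\lambda)(z^2\varphi)-\varphi|\nabla z|^2 .
\]
Taking $z=\sigma/\varphi$ and integrating against $\varphi^*$, we find
\[
-\int_\Sigma m\sigma(L+\lambda)\sigma=\int_\Sigma\varphi\varphi^*|\nabla(\sigma/\varphi)|^2 .
\]
This non-negative quadratic form on $H^1_0(\Sigma)$ satisfies G\aa rding's inequality and vanishes only on multiples of $\varphi$. By Rellich's theorem it is bounded below by $c\|\sigma\|^2_{H^1}$ on the subspace where $\int_\Sigma\sigma\varphi^*=0$. With a smaller $c>0$, the same bound holds for $L_t+\gamma$ in place of $L+\lambda$ when $t$ is large.

Let $r(t)=(\int_\Sigma m\sigma^2)^{1/2}$ and $r_\delta=(r^2+\delta^2)^{1/2}$. The Cauchy--Schwarz inequality gives $\int_\Sigma m\sigma\sigma_{tt}\le r_\delta r_\delta''$. Multiply \eqref{eq:sigma} by $m\sigma$, integrate, and use \eqref{eq:gamma}. The result is
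\[
r_\delta r_\delta''+2\kappa r_\delta r_\delta'+2\kappa'r^2\ge cr^2-C\alpha r .
\]
Dividing by $r_\delta$ and letting $\delta\searrow0$ yields
\[
(r'+2\kappa r)'\ge cr-C\alpha
\]
in the sense of distributions. Since $r'+2\kappa r$ is bounded and $\alpha$ is integrable, $r$ is integrable.

\step{Step 4: Proof of \eqref{eq:sum}}
By \eqref{eq:gamma}, $|\gamma'\rho|\le C(r+\alpha)$. The $W^{2,p}$ estimates for \eqref{eq:sigma} with $p>n$ give $n_j\le C\sup_{[j-1,j+2]}(r+\alpha)$. On $[i,i+1]$ the function $r$ is Lipschitz with constant $Cn_i$, so
\[
\sup_{[i,i+1]}r\le C\delta n_i+\delta^{-1}\int_i^{i+1}r\qquad\text{for all }\delta\in(0,1).
\]
Choosing $\delta$ small and using \eqref{eq:harnack} for $\alpha$, we obtain
\[
n_j\le\tfrac16(n_{j-1}+n_j+n_{j+1})+C\int_{j-1}^{j+2}(r+\alpha).
\]
The sequence $n_j$ is bounded. Summing over a finite range of $j$ and absorbing the first term proves \eqref{eq:sum}.
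\end{proof}
\end{proposition}

\section{Uniqueness of Scherk-type solutions}\label{sec:uniqueness}

\subsection{Introduction}
For minimal and constant mean curvature graphs, uniqueness with infinite boundary values is proved by integrating $g(Du-Dv,X_u-X_v)$ by parts. The argument goes back to J. Nitsche \cite{Nit} and is used in \cite{JS,Spr,EM}; see \cite{DMN} for a recent account. It depends on the identity $\div(X_u-X_v)=0$, which fails when $F$ depends on $X_u$. We use the maximum principle instead. The main step is to stretch one solution vertically into a supersolution that becomes vertical at a finite level, as a catenoid does.

A \emph{Jenkins--Serrin domain} is a connected open set $\Omega\subset M$ that lies on one side of its boundary, where $\partial\Omega=\Sigma_+\cup\Sigma_-$ and
\begin{enumerate}[(i)]
\item $\Sigma_+$ and $\Sigma_-$ are compact smooth embedded hypersurfaces with the common smooth boundary $\Gamma=\Sigma_+\cap\Sigma_-$;
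\item the interior angle of $\Omega$ along $\Gamma$ lies in $(0,\pi]$.
\end{enumerate}
Any of $\Sigma_+$, $\Sigma_-$, $\Gamma$ may be empty or disconnected. A \emph{Scherk-type solution} is a solution $u\in C^2(\Omega)$ with $u\to\pm\infty$ on $\Sigma_\pm\setminus\Gamma$. Nothing is assumed about $u$ near $\Gamma$.

\subsection{The general case}

\begin{theorem}\label{thm:uniqueness}
Let $n\ge2$, let $F:TM\to\R$ be smooth, and let $u$ and $v$ be Scherk-type solutions on a Jenkins--Serrin domain $\Omega$. If $\Omega$ is bounded, then $u-v$ is constant. If $\Omega$ is unbounded and $u,v\to0$ at infinity, then $u=v$.
\begin{proof}
By Proposition \ref{prop:regularity}, the closures of the graphs of $u$ and $v$ are smooth hypersurfaces with boundary $\Gamma\times\R$ that are smoothly asymptotic to $\Sigma_\pm\times\R$.

\step{Step 1: Polar coordinates at the corners}
Let $(z,r,\vartheta)$ be polar coordinates about $\Gamma$, where $z\in\Gamma$. Let $\hat\Omega$ be the manifold with corners obtained from $\bar\Omega$ by replacing each $z\in\Gamma$ with the closed arc of normal directions at $z$ that point into $\bar\Omega$. The hypersurfaces $\Sigma_\pm$ lift to disjoint closed subsets $\hat\Sigma_\pm$ of $\hat\Omega$. Let $\Omega'=\hat\Omega\setminus(\hat\Sigma_+\cup\hat\Sigma_-)$.

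We claim that $u$ extends to a continuous function $\hat\Omega\to[-\infty,\infty]$ that equals $\pm\infty$ on $\hat\Sigma_\pm$ and is finite and smooth on $\Omega'$. The same then holds for $v$.

Near a point of $\Gamma\times\R$ the graph of $u$ has the form $\vartheta=\Theta(z,r,t)$, where $\Theta$ is smooth up to $r=0$. The vertical component of its unit normal is $r\Theta_t$ times a nowhere vanishing smooth factor. This component solves the linearized equation, has no zeros in the interior, and vanishes on the boundary. By the Hopf lemma, $\Theta_t\ne0$ at $r=0$. As $t\to\pm\infty$, $\Theta(z,0,t)$ tends to the angle of $\Sigma_\pm$. The implicit function theorem now gives the smooth extension to $\Omega'$. For each $t$, the level set $\{u=t\}$ stays away from $\hat\Sigma_\pm$ in $\hat\Omega$, and $u>t$ on the side of $\hat\Sigma_+$ while $u<t$ on the side of $\hat\Sigma_-$. This gives continuity at $\hat\Sigma_\pm$.

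\step{Step 2: Touching}
Let $\phi$ be a $C^2$ function with $\phi'>0$. Suppose that $u-\phi(v)$ has a local maximum $c$ at $p\in\Omega'$ and that $\J(\phi(v))\le0$ near $p$. Then $u-\phi(v)$ is constant near $p$.

For $p\in\Omega$ this is the strong maximum principle. Suppose that $p$ lies over $\Gamma$. Near the point of $\Gamma\times\R$ at height $u(p)$, the graphs of $u$ and $\phi(v)+c$ are ordered $C^2$ hypersurfaces with boundary $\Gamma\times\R$. They have the same tangent half-space at this point, namely the one in the direction $p$. Write both as graphs over this half-space, in coordinates that flatten $\Gamma\times\R$. The difference of the two functions has a sign and satisfies a linear elliptic inequality. It vanishes with its gradient at a boundary point. By the Hopf lemma, it vanishes identically nearby.

\step{Step 3: The maximum principle along $\Sigma_+$}
We claim that for all large $T$,
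\begin{equation}\label{eq:endmax}
\sup_{\Omega'\cap\{v\ge T\}}(u-v)=\sup_{\{v=T\}}(u-v).
\end{equation}
The part of the graph of $v$ above height $T$ has one piece for each component $\Sigma$ of $\Sigma_+$. This piece has the form $s=w(y,t)$ over $\Sigma\times[T,\infty)$, where $w$ vanishes for $y\in\partial\Sigma$ and tends to zero smoothly. In the interior $w>0$, and $w_t\ne0$ because the piece is a vertical graph. So $w_t<0$. Letting $t\to\infty$ in the equation shows that $\Sigma$ satisfies \eqref{eq:face}. Thus Proposition \ref{prop:ends} applies to $\xi=-w_t$.

The map $(y,t)\mapsto(y,w(y,t))$ lifts to a smooth parametrization of a component of $\Omega'\cap\{v\ge T\}$ by $\Sigma\times[T,\infty)$. In these coordinates $v=t$, and $u$ is a smooth function $h(y,t)$ by Step 1.

Let $\phi(T)=T$ and $\phi'=(1-Q)^{-1/2}$, where $Q(t)\in(0,1)$ is to be chosen. The graph of $\phi(v)$ is given by the function $\tilde w$ with $\tilde w(y,\phi(t))=w(y,t)$. At corresponding points,
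\[
\tilde w_t^2=w_t^2-Q\xi^2,\qquad\tilde w_{tt}=w_{tt}+Q\xi_t+\tfrac12Q'\xi .
\]
The tangential derivatives of $\tilde w$ and $w$ agree. Since $\PP(w)=0$, formula \eqref{eq:sideways} gives
\begin{equation}\label{eq:stretch}
\PP(\tilde w)\le Q\xi\Big(\frac{Q'}{2Q}+\frac{\xi_t}{\xi}+C\|\xi(\cdot,t)\|_{C^1(\Sigma)}\Big),
\end{equation}
where $C$ does not depend on $Q$. By Proposition \ref{prop:ends} there is a continuous integrable function $e$ on $[T,\infty)$ with
\[
e(t)>\sup_{\Sigma\setminus\partial\Sigma}\Big|\frac{\xi_t}{\xi}-\frac{\alpha'}{\alpha}\Big|+C\|\xi(\cdot,t)\|_{C^1(\Sigma)} .
\]
For $0<\epsilon<\alpha(T)^2$ we choose
\[
Q(t)=\frac{\epsilon}{\alpha(t)^2}\exp\Big(-2\int_T^te\Big).
\]
Since $\alpha\to0$ and $e$ is integrable, there is a first $T_\epsilon\in(T,\infty)$ with $Q(T_\epsilon)=1$. By \eqref{eq:stretch}, $\J(\phi(v))<0$ at the points of $\Omega$ in this component with $T<v<T_\epsilon$.

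As $t\nearrow T_\epsilon$ we have $\phi'\to\infty$, while $h_t$ stays bounded. So $h-\phi$ is decreasing in $t$ near $T_\epsilon$, and it attains its maximum over $\Sigma\times[T,T_\epsilon)$. By Step 2 and the strict inequality $\J(\phi(v))<0$, the maximum is attained where $t=T$. Therefore
\[
h(y,t)-\phi(t)\le\max_\Sigma h(\cdot,T)-T\qquad\text{for }T\le t<T_\epsilon .
\]
As $\epsilon\searrow0$, $T_\epsilon\to\infty$ and $\phi(t)\to t$ for each $t$. This proves \eqref{eq:endmax}.

\step{Step 4: Conclusion}
By reflection, \eqref{eq:endmax} also holds with the sets $\{u\le-T\}$ and $\{u=-T\}$. Hence the supremum of $u-v$ over $\Omega'$ equals its supremum over
\[
\{v\le T,\ u\ge-T\}\cup\{v=T\}\cup\{u=-T\}.
\]
This set is closed in $\hat\Omega$ and contained in $\Omega'$. If $\Omega$ is bounded, the supremum is attained. If $\Omega$ is unbounded and $u\ne v$, we may assume that the supremum is positive, and again it is attained. Step 2 with $\phi(t)=t$ and the connectedness of $\Omega'$ show that $u-v$ is constant. In the unbounded case the constant is zero.
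\end{proof}
\end{theorem}

\subsection{The Jang equation}

\begin{theorem}\label{thm:conjecture}
Let $(M,g,k)$ be a complete asymptotically flat initial data set of dimension $3\le n\le7$ whose horizons $\partial M_-$ and $\partial M_+$ are disjoint or meet transversely. The Jang equation has exactly one solution on $M_-\cap M_+$ such that $u\to0$ at infinity and $u\to\pm\infty$ on $M_\mp\cap\partial M_\pm$.
\begin{proof}
By Theorems \ref{thm:existence} and \ref{thm:uniqueness}, it suffices to show that $M_-\cap M_+$ is connected. Otherwise it has a bounded component $D$. Let $U=M_-\setminus\bar D$. The boundary of $U$ consists of parts of $\partial M_-$ and of parts of $\partial M_+$ with the normal reversed. On both, $\theta^+=0$. We round off the corners of $U$, following M. Kriele and S. Hayward \cite{KH}.

Near the corners, $U=M_-\setminus\bar M_+=\{d_1<0,\ d_2<0\}$, where $d_1$ and $d_2$ are signed distance functions to the two horizons. Let $\chi$ be the convex function that vanishes on $(-\infty,-1]$ and whose second derivative is an even smooth bump on $[-1,1]$ with integral one that increases on $[-1,0]$. Then $\chi(x)-\chi(-x)=x$, and $\chi\le\chi'\le\chi''$ on $(-\infty,0]$. Near the corners we replace $U$ by $\{\Psi<0\}$, where
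\[
\Psi=d_1+\epsilon\chi\Big(\frac{d_2-d_1}{\epsilon}\Big).
\]
On the part of $\{\Psi=0\}$ where $d_2\le d_1$, we have $d_1=O(\chi')$, $D\Psi=Dd_1+O(\chi')$ and
\[
D^2\Psi=D^2d_1+O(\chi')+\epsilon^{-1}\chi''\,D(d_2-d_1)\otimes D(d_2-d_1).
\]
By transversality, the component of $D(d_2-d_1)$ tangent to $\{\Psi=0\}$ is bounded away from zero. With respect to the normal $-D\Psi/|D\Psi|$ we get $\theta^+\le C\chi'-c\,\epsilon^{-1}\chi''\le0$ for small $\epsilon$. The part where $d_1\le d_2$ is symmetric. We have found an exterior region with $\theta^+\le0$ that does not contain $D\subset M_-$. This contradicts \eqref{eq:outermost}.
\end{proof}
\end{theorem}

\begin{remark}
The solution in Theorem \ref{thm:conjecture} is invariant under every isometry of $(M,g)$ that preserves $k$ and the chosen end. Theorem \ref{thm:uniqueness} also gives uniqueness in some cases where the horizons are not transverse. An example is $k\equiv0$, with $A_+$ and $A_-$ the two sides of a smooth closed hypersurface that separates the horizon.
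\end{remark}

\appendix

\section{The Perron method and the regularized Jang equation}\label{sec:regularized}

Solutions of $\J(u)=0$ satisfy the strong maximum principle and an interior gradient estimate, and the Dirichlet problem with continuous data is solvable on small balls. A continuous function is a Perron subsolution if, on every small ball, it lies below the solution with the same boundary values. The supremum of a non-empty, locally bounded above family of subsolutions that is closed under maxima and under lifting on small balls is a smooth solution. For these facts see \cite{Ser}, \cite[Sections 2 and 3]{E09} and \cite[Section 4 and Appendix A]{EM}.

We also use the following form of the analysis of Schoen and Yau.

\begin{proposition}\label{prop:limits}
Let $(M,g,k)$ be asymptotically flat with one end, $3\le n\le7$, let $\J$ be the Jang operator, and let $f$ be Lipschitz with compact support. For $\tau\in(0,1)$ there is a solution $u_\tau\in C^{2,\alpha}_{loc}(M)$ of $\J(u)=\tau u+f$ that tends to zero at infinity, uniformly in $\tau$. Every sequence $\tau_j\searrow0$ has a subsequence for which there are disjoint, possibly empty, sets $P_+$ and $P_-$, each the interior of a compact $C^{2,\alpha}$ domain, with the following properties.
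\begin{enumerate}[(a)]
\item $u_{\tau_j}\to\pm\infty$ locally uniformly in $P_\pm$. On $P_0=M\setminus(\bar P_+\cup\bar P_-)$, $u_{\tau_j}$ converges in $C^2_{loc}$ to a solution $v$ of $\J(v)=f$.
\item $v(x)\to\pm\infty$ as $x\in P_0$ approaches $\partial P_\pm$.
\item With respect to the normal pointing out of $P_\pm$, we have $\theta^\mp=\mp f$ on $\partial P_\pm$.
\end{enumerate}
\end{proposition}

For $f=0$ see \cite[Proposition 4]{SY} when $n=3$, and \cite{E09} and \cite[Section 2]{E13} when $n\le7$. The graphs converge to an embedded almost minimizing boundary whose components are graphs or vertical cylinders, and $\partial P_\pm\times\R$ are limits of vertical translates of this boundary. The function $f$ enters these proofs in two places. Its supremum bounds the mean curvature of the graphs. Its Lipschitz constant enters the interior gradient estimate and the Harnack principle. Both of these are established for Lipschitz right-hand sides in \cite[Appendix A]{EM}, and the resulting description of the limit is given in \cite[Section 6.2, Step 4]{EM}.

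\section{Barriers near a face}\label{sec:barriers}

The following barriers play the roles of the catenoid and of the Scherk surface in the classical theory; cf.\ \cite{Finn,JS}.

\begin{lemma}\label{lem:barriers}
Let $x_0$ be a point of a face of $\Omega$ that satisfies \eqref{eq:face}. Let $y$ be normal coordinates on the face centered at $x_0$ and let $s$ be the distance to the face. Fix $R>0$ small.
\begin{enumerate}[(i)]
\item Let $\Phi=R^2+as^2-|y|^2$ and $N=\{0<s<a^{-2},\ \Phi>0\}$. If $a$ is large, then $\zeta=\log\Phi$ satisfies $\J(\zeta)>0$ on $N$. We call the parts of $\partial N$ where $s=0$, $s=a^{-2}$ and $\Phi=0$ its bottom, top and side.
\item Let $\eta=R^2-|y|^2$ and $N_\epsilon=\{|y|<R,\ 0<s<\delta\eta^2-\epsilon\}$. If $\mu$ is large and then $\delta>0$ is small, the functions
\[
\zeta_\epsilon=\frac1\mu\log\frac{\delta\eta^2}{s+\epsilon}
\]
satisfy $\J(\zeta_\epsilon)>0$ on $N_\epsilon$ for all $\epsilon\ge0$. For $\epsilon>0$ they are bounded and vanish on $\partial N_\epsilon\cap\Omega$. The function $\zeta_0$ tends to $\infty$ at $x_0$.
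\end{enumerate}
\begin{proof}
(i) Let $V=(\Phi^2+|D\Phi|^2)^{1/2}$. On $N$ it lies between positive constants that do not depend on large $a$. We have $X_\zeta=D\Phi/V$, $D^2\Phi=2a\,ds\otimes ds+O(1)$ and $ds(D\Phi)=O(1/a)$. Therefore
\[
\div X_\zeta=\frac1V\Big(\Delta\Phi-\frac{D^2\Phi(D\Phi,D\Phi)}{V^2}\Big)-\frac{\Phi|D\Phi|^2}{V^3}=\frac{2a}V+O(1).
\]
This exceeds $F(x,X_\zeta)$ when $a$ is large.

(ii) The graph of $\zeta_\epsilon$ is given by $w=z\eta^2-\epsilon$, where $z=\delta e^{-\mu t}$, $t>0$ and $0<w\le z\eta^2$. Let $\mu\ge1$ and $\delta\mu^2\le1$, with $\delta$ so small that $a^{ij}\ge\frac12g_\Sigma^{ij}$ in \eqref{eq:sideways}. The terms $w$, $\nabla w$, $w_t^2$ and $\nabla(w_t^2)$ are $O(z\eta)$. Hence
\[
\PP(w)\ge z\big(\mu^2\eta^2+|\nabla\eta|^2-C\eta\big),
\]
where $C$ is independent of $\mu$, $\delta$ and $\epsilon$. Since $\nabla\eta\ne0$ where $\eta=0$, this is positive for large $\mu$.
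\end{proof}
\end{lemma}

\section{Regularity of Scherk-type graphs at the corners}\label{sec:corners}

Allard's boundary regularity theorem is applied in \cite{E09,EM} to the solutions constructed there. We need its conclusion for an arbitrary solution, and we quote two results for this.

The first is due to W. Allard \cite{All72,All75}. Consider an integral $n$-varifold with bounded mean curvature away from a smooth $(n-1)$-dimensional submanifold $B$, and a small ball centered at a point of its support. Assume that the ball misses $B$ and the mass ratio is close to $1$, or that the center lies in $B$ and the mass ratio is close to $\frac12$. Then, in a smaller ball, the support is a $C^{1,\alpha}$ graph, with boundary $B$ in the second case, and there are uniform estimates.

The second is due to R. Hardt and L. Simon \cite{HS}. Consider an area minimizing integral $n$-current in $\R^{n+1}$ of multiplicity one whose boundary is a smooth submanifold of multiplicity one. Near this submanifold, the current is a regular hypersurface with boundary. Neither result restricts $n$.

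\begin{proposition}\label{prop:regularity}
Let $u$ be a Scherk-type solution on a Jenkins--Serrin domain $\Omega$. The closure $G$ of its graph in $M\times\R$ is a smooth embedded hypersurface with boundary $\Gamma\times\R$. As $T\to\pm\infty$, the translates $G-(0,T)$ converge on compact sets to $\Sigma_\pm\times\R$, smoothly up to the boundary and with multiplicity one.
\begin{proof}
The graph is closed in $(M\setminus\Gamma)\times\R$ and has locally bounded mean curvature. Let $E=\{(x,t):x\in\Omega,\ t<u(x)\}$. Extend the downward unit normal of the graph to a vector field $Y$ on $\Omega\times\R$ that is independent of $t$. Then $|Y|=1$, and $|\div Y|\le\Lambda$ over any given bounded subset of $\Omega$. The set $\Omega$ is a Lipschitz domain, so it is exhausted by domains of locally bounded perimeter. The divergence theorem on these domains shows that the graph has locally finite area in $M\times\R$.

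Let $\chi$ equal $1$ on $\Sigma_+\times\R$ and $0$ on the rest of $\partial\Omega\times\R$. This is the trace of $1_E$. For an integer valued function $\psi$ on $\Omega\times\R$ with locally bounded variation up to the boundary, and an open set $W$, put
\[
\mu_\psi(W)=|D\psi|\big(W\cap(\Omega\times\R)\big)+\int_{W\cap(\partial\Omega\times\R)}|\psi-\chi|\,d\mathcal H^n .
\]
With a local choice of orientation, this is the mass measure of the current $\partial[\![\psi]\!]-[\![\Sigma_+\times\R]\!]$, whose boundary is $\Gamma\times\R$ with multiplicity one. The measure $\mu_{1_E}$ is the area measure of the graph. Suppose that $W$ is bounded and that $\psi-1_E$ vanishes outside a compact subset of $W$. Since $Y\cdot D1_E=|D1_E|$, the Gauss--Green formula for $(\psi-1_E)Y$ gives
\begin{equation}\label{eq:min}
\mu_{1_E}(W)\le\mu_\psi(W)+\Lambda\int|\psi-1_E| .
\end{equation}
The usual cut and paste argument \cite[Theorem 34.5]{Sim} applies to \eqref{eq:min}. Along an $L^1_{loc}$ convergent sequence of vertical translates or blow ups of $E$, the area measures converge to the measure $\mu$ associated with the limit set. A blow up limit satisfies \eqref{eq:min} with $\Lambda=0$.

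Let $p\in\Gamma\times\R$. There are bi-Lipschitz coordinates near $p$, with constants tending to one at $p$, in which $\Omega\times\R$ is a convex wedge with faces $\Sigma_\pm\times\R$. A blow up limit at $p$ is a current of multiplicity one whose boundary is the edge of the wedge. It minimizes area among currents in the closed wedge. Projection onto the wedge does not increase area, so it minimizes among all currents. By \cite{HS} it has density $\frac12$ at the origin. Hence there are arbitrarily small balls about $p$ in which the mass ratio of the graph is arbitrarily close to $\frac12$. Allard's theorem and the Schauder estimates show that $G$ is a smooth hypersurface with boundary near $p$.

As $T\to\infty$, the translates of $1_E$ converge to $0$. So the area measures of $G-(0,T)$ converge to $\mu_0$, the area measure of $\Sigma_+\times\R$. By the monotonicity formula, the translates eventually miss each compact set that is disjoint from $\Sigma_+\times\R$. Near the points of $\Sigma_+\times\R$, Allard's theorems and the Schauder estimates give smooth convergence up to the boundary. The case $T\to-\infty$ follows by reflection.
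\end{proof}
\end{proposition}

\end{document}
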